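\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\ep{\epsilon}
\def\si{\sigma}
\def\om{\omega}
\def\la{\lambda}
\def\Lb{\underline{L}}
\def\pa{\partial}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}^{-}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Global regularity and uniform bound for wave equations with critical and supercritical damping in $\mathbb{R}^{1+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the wave equation in $\R^{1+3}$ with nonlinear damping $|\pa_t\phi|^{p-1}\pa_t\phi$ has global regular solutions for all $2\leq p<2+\sqrt{3}$, with no assumption on the size or symmetry of the data. The solutions and their first derivatives are uniformly bounded. In particular, smooth data for the critical cubic equation give smooth solutions. To our knowledge, global regularity for $p\geq 3$ was previously known only for radial data. The proof inserts a weighted energy flux bound on backward light cones into an attenuated Kirchhoff formula. The weight comes from a monotone Sobolev norm of order higher than two.
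\end{abstract}

\section{Introduction}
This paper concerns the regularity of real valued solutions to the wave equation with nonlinear damping
\begin{equation}
\label{eq:main}
\Box\phi=(-\pa_{tt}+\Delta)\phi=|\pa_t\phi|^{p-1}\pa_t\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+3}$, for $t\geq 0$. Write $\pa=(\pa_t,\nabla)$, and for $s\geq 0$ measure the data by
\[
\E_s[\phi]=\|\nabla\phi_0\|_{H^s}^2+\|\phi_1\|_{H^s}^2.
\]
Our result is the following.

\begin{Thm}
\label{thm:main}
Let $2\leq p<2+\sqrt{3}$ and $(\phi_0,\phi_1)\in H^3(\R^3)\times H^2(\R^3)$. Then \eqref{eq:main} has a unique global solution $\phi\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$, and
\begin{equation}
\label{eq:bound}
|\phi(t,x)|+|\pa\phi(t,x)|\leq C(1+\E_2[\phi])^{N},\quad \forall t\geq 0,\ x\in\R^3,
\end{equation}
where $C$ and $N$ depend only on $p$.

If $p=3$, then $H^k\times H^{k-1}$ regularity persists for all time for every integer $k\geq 3$, and every pair of $C^\infty$ data gives a solution in $C^\infty([0,\infty)\times\R^3)$.
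\end{Thm}

Two comments on the range of $p$ are in order.

\begin{Remark}
The scaling of \eqref{eq:main} preserves the $\dot H^{s_p}$ norm of $\pa\phi$, where $s_p=\frac32-\frac{1}{p-1}$. The classical a priori estimates control $\pa\phi$ in $H^1$. With respect to them the equation is critical for $p=3$ and supercritical for $p>3$. The theorem settles the regularity problem in the critical case, and it covers a supercritical interval which does not depend on the data.
\end{Remark}

\begin{Remark}
We do not claim that $2+\sqrt3\approx 3.73$ is optimal. Non-radial regularity for $p\geq 2+\sqrt3$, including $p=5$, is not decided here.
\end{Remark}

The study of \eqref{eq:main} goes back to Lions-Strauss \cite{LS}. Since the damping is monotone, the flow is a contraction in the energy space. Together with translation invariance, this gives global solutions in $H^k\times H^{k-1}$ for $1\leq k\leq 2$ and every $p>1$. The argument stops at $k=2$, because differentiating the equation twice produces a term with no sign. This leaves the question whether higher regularity persists. Joly-M\'etivier-Rauch \cite{JMR} showed that strong damping can smooth radial singularities as they pass through a focus. Todorova-U\u{g}urlu-Yordanov \cite{TUY} proved global regularity for $p=3$ with radial data. Wakasa-Yordanov \cite{WY} extended this to all $p\geq 3$, again for radial data, by reducing to one space dimension and using the $W^{k,q}$ estimates of Haraux \cite{Haraux}. Such estimates fail without symmetry when $q\neq 2$, even for free waves. The cubic equation has a further difficulty. The direct perturbative argument at the level $H^2\times H^1$ asks for $\pa_t\phi\in L^2_tL^\infty_x$, and this endpoint Strichartz estimate is false for non-radial waves \cite{KM}.

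We follow the scheme that Yang \cite{Yang} used to bound solutions of $\Box\phi=|\phi|^{p-1}\phi$ with $\frac32<p\leq2$ (see also \cite{Yang2}, \cite{WeiYang}). One first proves a weighted energy flux bound which is uniform over all backward light cones. One then uses it, through H\"older's inequality, to control the nonlinearity in the representation formula. The weight allows one to reach powers for which the plain flux, used already by J\"orgens \cite{Jorgens}, is too weak. In \cite{Yang} the weight grows at infinity and comes from the multiplier of Dafermos-Rodnianski \cite{DR}. Two changes are needed for \eqref{eq:main}.

First, the danger now is concentration, so the weight has to be singular at the vertex of the cone. With $r$ the spatial distance to the vertex $q$, we show that
\[
\int_{\N(q)} r^{-\ga}\big(|(\pa_t-\pa_r)(r\pa\phi)|^2+|\nabla_\om\pa\phi|^2\big)\,drd\om\leq C,\quad 0\leq\ga<\frac1p .
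\]
This rests on the observation that the monotonicity behind the Lions-Strauss theory continues past $k=2$. The norm $\|\pa\phi(t)\|_{\dot H^s}$ is nonincreasing up to $s=1+\frac{1}{2p}$, because
\[
\int |f|^{p-1}f\,(-\Delta)^sf\,dx\geq 0,\quad 1<s\leq 1+\frac{1}{2p}.
\]
For $s\leq 1$ this positivity is contained in the Stroock-Varopoulos inequality \cite{Var}, whose proof uses the Markov property of $e^{-t(-\Delta)^s}$. That property is lost for $s>1$, and for differential operators of order higher than two the positivity is false \cite{LM}. Our proof estimates the interaction between a sublevel set and a superlevel set. Integrals of this kind appear in the work of Bourgain-Nguyen \cite{BN} on Sobolev spaces. The condition $1+\frac1{2p}>s_p$ is exactly $p<2+\sqrt3$.

Second, the equation for $\pa\phi$ contains a derivative transversal to the cone, which the flux does not control. We absorb it into the amplitude of the Kirchhoff formula by solving a transport equation along the generators, as in the Kirchhoff-Sobolev parametrix of Klainerman-Rodnianski \cite{KR}. Owing to the sign of the damping, this amplitude decays exponentially in the integral of $|\pa_t\phi|^{p-1}$ along each generator. The decay is what controls its angular derivatives.

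Given the monotone norm, one could also approach global existence through the low regularity local theory of Ponce-Sideris \cite{PS}. The argument on cones needs no Strichartz estimates, and it gives a bound which is uniform in time.

\section{Preliminaries and notations}
\label{sec:notation}

Throughout, $p\geq 2$ and $g(y)=|y|^{p-1}y$, so that $g'$ is locally Lipschitz. We write $|D|=(-\Delta)^{1/2}$ and $\langle\cdot,\cdot\rangle$ for the real $L^2$ inner product. The implicit constant in $\les$ depends only on $p$ and on the exponent $\ga$, which will eventually be fixed in terms of $p$.

We recall the local theory. The chain rule and the inequality $\|\nabla f\|_{L^4}^2\les\|f\|_{L^\infty}\|f\|_{H^2}$ give
\begin{equation}
\label{eq:moser}
\|g(f)\|_{H^2}\les\|f\|_{L^\infty}^{p-1}\|f\|_{H^2}.
\end{equation}
Since $H^2(\R^3)\subset L^\infty$, for small $T$ the Duhamel map preserves a ball of $L^\infty([0,T];H^3\times H^2)$ and is a contraction on it in the norm of $L^\infty([0,T];H^1\times L^2)$. So there is a unique maximal solution
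\[
\phi\in C([0,T_*);H^3)\cap C^1([0,T_*);H^2).
\]
By \eqref{eq:moser} and Gronwall's inequality,
\begin{equation}
\label{eq:cont}
T_*<\infty\quad\Longrightarrow\quad \sup_{t<T_*}\|\pa_t\phi(t)\|_{L^\infty}=\infty.
\end{equation}
From now on $\phi$ is this solution. The vector $\Phi=\pa\phi$ belongs to $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$ and satisfies
\begin{equation}
\label{eq:Phi}
\Box\Phi=g'(\pa_t\phi)\,\pa_t\Phi,\quad g'(\pa_t\phi)=p|\pa_t\phi|^{p-1}\geq0.
\end{equation}
As $H^1\subset L^4$, the right hand side is bounded in $H^1$ on compact subintervals of $[0,T_*)$.

Given $q=(t_0,x_0)$ with $0<t_0<T_*$, we use polar coordinates $x=x_0+r\om$ centered at $x_0$ and put
\[
L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r.
\]
The gradient and the Laplacian of the unit sphere are $\nabla_\om$ and $\Delta_\om$. The backward light cone
\[
\N(q)=\{(t_0-r,\,x_0+r\om)\ |\ 0\leq r\leq t_0,\ \om\in\mathbb{S}^2\}
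\]
is parametrized by $(r,\om)$, and differentiation in $r$ along it is $-\Lb$. For a scalar or vector valued function $U$, define the weighted flux
\[
\mathcal{F}_\ga[U](q)=\int_{\N(q)}r^{-\ga}\big(|\Lb(rU)|^2+|\nabla_\om U|^2\big)\,drd\om,\quad 0\leq\ga<1.
\]
We use two standard trace inequalities, valid for all $R>0$:
\begin{align}
\label{eq:tr1}
R^2\int_{\mathbb{S}^2}|f(x_0+R\om)|^2d\om&\les\|f\|_{H^1(\R^3)}^2,\\
\label{eq:tr2}
R\int_{\mathbb{S}^2}|f(x_0+R\om)|^2d\om&\les\int_{|x-x_0|\leq R}\big(|\nabla f|^2+R^{-2}|f|^2\big)dx.
\end{align}

Let $\Phi_\ep$ be the convolution of $\Phi$ in $x$ with a standard nonnegative mollifier. Then $\Phi_\ep\in C^2([0,t_0]\times\R^3)$. Moreover $\Phi_\ep\to\Phi$ in $C([0,t_0];H^2)$, hence uniformly, and $\pa\Phi_\ep\to\pa\Phi$ in $C([0,t_0];H^1)$. By \eqref{eq:tr1}, the flux of $\Phi$ is well defined and
\begin{equation}
\label{eq:fluxconv}
\lim_{\ep\to0}\mathcal{F}_\ga[\Phi_\ep](q)=\mathcal{F}_\ga[\Phi](q).
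\end{equation}
The same approximation justifies the usual energy identity for $\Phi$ on cones.

\section{A monotone Sobolev norm of order higher than two}
The aim of this section is the following a priori estimate, which needs no upper bound on $p$.

\begin{Prop}
\label{prop:mono}
Let $p\geq2$ and $1<s\leq1+\frac1{2p}$. Then $\|\pa\phi(t)\|_{\dot H^s}$ is nonincreasing on $[0,T_*)$. In particular,
\begin{equation}
\label{eq:Hs}
\|\Phi(t)\|_{H^{1+\frac1{2p}}}^2\les\E_{1+\frac1{2p}}[\phi],\quad 0\leq t<T_*.
\end{equation}
\end{Prop}

It will follow from an inequality on the line.

\begin{Lem}
\label{lem:1d}
Let $p\geq 2$, $0<\si\leq\frac1p$ and $s=1+\frac\si2$. For every real $f\in C_c^\infty(\R)$,
\[
\langle|D|^sf,|D|^sg(f)\rangle\geq0.
\]
\end{Lem}

\begin{proof}
Put $w=g(f)$. This function has compact support and Lipschitz derivative $w'=p|f|^{p-1}f'$. In particular $w\neq0$ wherever $w'\neq0$. The derivative of the inverse function of $g$ is
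\[
b(\la)=\frac1p|\la|^{-\alpha},\quad \alpha=1-\frac1p\in(0,1).
\]
Define
\[
H(h)=\int_\R\big(f(x+h)-f(x)\big)\big(w(x+h)-w(x)\big)dx,\quad
P=\int_\R f'w'dz=\int_{\{w'\neq0\}}b(w)|w'|^2dz.
\]

\emph{Step 1: reduction to differences.} With the unitary Fourier transform,
\[
h^2P-H(h)=\int_\R(h^2\xi^2-2+2\cos h\xi)\,\mathrm{Re}\big(\hat f\,\overline{\hat w}\big)d\xi.
\]
The first factor is nonnegative and is $O(\min\{h^2\xi^2,h^4\xi^4\})$. Its integral against $h^{-3-\si}dh$ over $(0,\infty)$ is therefore $c_\si|\xi|^{2+\si}$ with $0<c_\si<\infty$. For $\delta>0$ let $k_\delta(h)=h^{-3-\si}\mathbf{1}_{\{h>\delta\}}$. Since $\hat f$ is a Schwartz function, dominated convergence gives
\begin{equation}
\label{eq:limit}
c_\si\langle|D|^sf,|D|^sw\rangle=\lim_{\delta\to0}\int_0^\infty\big(h^2P-H(h)\big)k_\delta(h)dh.
\end{equation}
We attach to $k_\delta$ the two kernels
\[
K_\delta(h)=\int_h^\infty(y-h)k_\delta(y)dy,\quad \kappa_\delta(x)=\int_{|x|}^\infty\frac{K_\delta(h)}{h}dh.
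\]
The function $K_\delta$ is nonnegative, nonincreasing and convex. By Fubini's theorem,
\begin{equation}
\label{eq:mass}
\int_\R\kappa_\delta(x)dx=2\int_0^\infty K_\delta(h)dh=\int_0^\infty h^2k_\delta(h)dh<\infty.
\end{equation}
As $\delta$ decreases to $0$, $\kappa_\delta(x)$ increases to $c_\si'|x|^{-1-\si}$, where $c'_\si=(2+\si)^{-1}(1+\si)^{-2}$.

\medskip
\emph{Step 2: decomposition into levels.} For real numbers $w_1<w_2$ we have
\[
(w_2-w_1)\big(g^{-1}(w_2)-g^{-1}(w_1)\big)=\iint_{w_1\leq\la<\mu\leq w_2}\big(b(\la)+b(\mu)\big)d\la d\mu.
\]
All the integrands being nonnegative, it follows that
\begin{equation}
\label{eq:layer}
\int_0^\infty H(h)k_\delta(h)dh=\iint_{\la<\mu}\big(b(\la)+b(\mu)\big)Z(\la,\mu)\,d\la d\mu,
\end{equation}
where
\[
Z(\la,\mu)=\int_{\{w(x)\leq\la\}}\int_{\{w(y)\geq\mu\}}k_\delta(|x-y|)\,dydx.
\]

Fix $\la<\mu$. Call a bounded component $I$ of the open set $\{\la<w<\mu\}$ a \emph{crossing} if $w=\la$ at one endpoint and $w=\mu$ at the other. If $w(x)\leq\la$ and $w(y)\geq\mu$, then some crossing lies between $x$ and $y$, with its $\la$-endpoint on the side of $x$. To find it, move from $x$ towards $y$ until $w$ first equals $\mu$, and then go back to the last point where $w=\la$. For a given crossing $I$, the integral of $k_\delta(|x-y|)$ over all $x$ beyond its $\la$-endpoint and all $y$ beyond its $\mu$-endpoint equals $K_\delta(|I|)$. Hence
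\[
Z(\la,\mu)\leq\sum_{\text{crossings }I}K_\delta(|I|).
\]
The function $G(m)=mK_\delta(1/m)$, with $G(0)=0$, is convex and nondecreasing on $[0,\infty)$. On a crossing we have $\int_I|w'|\geq\mu-\la$, so Jensen's inequality gives
\[
K_\delta(|I|)=|I|\,G\Big(\frac1{|I|}\Big)\leq\int_IG\Big(\frac{|w'(z)|}{\mu-\la}\Big)dz.
\]
Distinct crossings are disjoint. Therefore
\[
Z(\la,\mu)\leq\int_{\{\la<w<\mu,\ w'\neq0\}}\frac{|w'(z)|}{\mu-\la}\,K_\delta\Big(\frac{\mu-\la}{|w'(z)|}\Big)dz.
\]
Insert this into \eqref{eq:layer}. For fixed $z$, substitute $\la=w-|w'|x$ and $\mu=w+|w'|y$ with $x,y>0$, where $w$ and $w'$ are evaluated at $z$. We obtain
\begin{align*}
\int_0^\infty Hk_\delta\,dh
&\leq\int_{\{w'\neq0\}}|w'|^2\int_0^\infty\!\!\int_0^\infty\big(b(w-|w'|x)+b(w+|w'|y)\big)\frac{K_\delta(x+y)}{x+y}\,dxdydz\\
&=\int_{\{w'\neq0\}}|w'|^2\int_\R b(w+w'x)\kappa_\delta(x)\,dxdz.
\end{align*}
Together with \eqref{eq:mass}, this shows that
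\begin{equation}
\label{eq:lower}
\int_0^\infty\big(h^2P-H(h)\big)k_\delta(h)dh\geq\int_{\{w'\neq0\}}|w'|^2\int_\R\big(b(w)-b(w+w'x)\big)\kappa_\delta(x)\,dxdz.
\end{equation}

\medskip
\emph{Step 3: the sign of the limit.} Where $w'\neq0$, the substitution $w+w'x=wy$ gives
\[
|w'|^2\int_\R\frac{b(w)-b(w+w'x)}{|x|^{1+\si}}dx=|w'|^2b(w)\Big|\frac{w'}{w}\Big|^\si J=p^{1+\si}|f|^{p-1-\si}|f'|^{2+\si}J,
\]
with
\[
J=\int_\R\frac{1-|y|^{-\alpha}}{|1-y|^{1+\si}}dy.
\]
The integral $J$ converges absolutely, since $0<\alpha<1$ and $0<\si<1$. Also $|f|^{p-1-\si}|f'|^{2+\si}$ is integrable, since $p-1-\si>0$. Thus dominated convergence applies on the right of \eqref{eq:lower}, and \eqref{eq:limit} yields
\[
c_\si\langle|D|^sf,|D|^sw\rangle\geq c'_\si\,p^{1+\si}J\int_\R|f|^{p-1-\si}|f'|^{2+\si}dz.
\]
Finally, replacing $y$ by $1/y$ on $\{|y|>1\}$, we find
\[
J=\int_{-1}^1\frac{(1-|y|^\alpha)\big(|y|^{\si-1}-|y|^{\frac1p-1}\big)}{|1-y|^{1+\si}}dy.
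\]
The integrand is nonnegative because $\si\leq\frac1p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
We first claim that
\begin{equation}
\label{eq:3d}
\langle|D|^sf,|D|^sg(f)\rangle\geq0\quad\text{for all real }f\in H^2(\R^3).
\end{equation}
Let $f\in C_c^\infty(\R^3)$ and $\theta\in\mathbb{S}^2$. Applying Lemma \ref{lem:1d} on each line parallel to $\theta$ and integrating over these lines, we get
\[
\int_{\R^3}|\theta\cdot\xi|^{2s}\,\mathrm{Re}\big(\hat f\,\overline{\widehat{g(f)}}\big)d\xi\geq0.
\]
The average of $|\theta\cdot\xi|^{2s}$ over $\theta$ is a positive multiple of $|\xi|^{2s}$, so \eqref{eq:3d} holds for such $f$. In general take $f_n\in C_c^\infty$ converging to $f$ in $H^2$. Then $g(f_n)\to g(f)$ in $L^2$, and $g(f_n)$ is bounded in $H^2$ by \eqref{eq:moser}. Hence $g(f_n)\to g(f)$ in $H^s$, which proves the claim.

Since $\Phi\in C_tH^2\cap C^1_tH^1$ and $s<\frac32$, we may differentiate $\|\Phi\|_{\dot H^s}^2$ in time. By \eqref{eq:main} and \eqref{eq:3d},
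\[
\frac12\frac{d}{dt}\big(\|\pa_t\phi\|_{\dot H^s}^2+\|\nabla\phi\|_{\dot H^s}^2\big)=-\langle|D|^s\pa_t\phi,|D|^sg(\pa_t\phi)\rangle\leq0.
\]
The same identity with $s=0$ shows that $\|\Phi(t)\|_{L^2}$ is nonincreasing, and \eqref{eq:Hs} follows.
\end{proof}

\section{A uniform weighted energy estimate through backward light cones}
We now convert Proposition \ref{prop:mono} into a flux bound whose weight is singular at the vertex.

\begin{Prop}
\label{prop:flux}
Let $2\leq p<2+\sqrt3$ and $0\leq\ga<\frac1p$. For every $q=(t_0,x_0)$ with $0<t_0<T_*$,
\begin{equation}
\label{eq:flux}
\mathcal{F}_\ga[\Phi](q)\les\big(1+\E_{1+\frac1{2p}}[\phi]\big)^p.
\end{equation}
\end{Prop}

\begin{proof}
Denote the right hand side of \eqref{eq:flux} by $B$. For $0<R\leq t_0$ let
\[
F(R)=\int_{\N(q)\cap\{r\leq R\}}\big(|\Lb(r\Phi)|^2+|\nabla_\om\Phi|^2\big)drd\om.
\]
Multiply \eqref{eq:Phi} by $\pa_t\Phi$ and integrate over the solid cone $\{r\leq t_0-t\leq R\}$. The bulk term $g'(\pa_t\phi)|\pa_t\Phi|^2$ has the favorable sign, so
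\[
\int_{\N(q)\cap\{r\leq R\}}\big(r^2|\Lb\Phi|^2+|\nabla_\om\Phi|^2\big)drd\om\leq\int_{|x-x_0|\leq R}|\pa\Phi(t_0-R,x)|^2dx.
\]
Along each generator, $|\Lb(r\Phi)|^2=r^2|\Lb\Phi|^2+\frac{d}{dr}(r|\Phi|^2)$. Estimating the resulting boundary term by \eqref{eq:tr2}, we get
\[
F(R)\les\int_{|x-x_0|\leq R}\big(|\pa\Phi|^2+R^{-2}|\Phi|^2\big)(t_0-R,x)\,dx.
\]
For $\beta\in\{0,\frac1p\}$, H\"older's inequality then gives
\begin{equation}
\label{eq:holder}
F(R)\les R^\beta\Big(\|\pa\Phi(t_0-R)\|_{L^{\frac6{3-\beta}}}^2+\|\Phi(t_0-R)\|_{L^{\frac6{1-\beta}}}^2\Big).
\end{equation}

By Sobolev embedding, the $H^{1+\frac1{2p}}$ norm of $\Phi$ controls $\nabla\Phi$ in $L^{\frac6{3-\beta}}$, and it controls $\Phi$ in $L^m$ for $2\leq m\leq\frac{6p}{p-1}$. This range contains $\frac6{1-\beta}$. The only component of $\pa\Phi$ which is not a component of $\nabla\Phi$ is
\[
\pa_t^2\phi=\Delta\phi-g(\pa_t\phi).
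\]
To place $g(\pa_t\phi)$ in $L^{\frac6{3-\beta}}$ it suffices that $\frac{6p}{3-\beta}\leq\frac{6p}{p-1}$, that is, $p+\beta\leq4$. This holds because $p+\frac1p<4$ for $2\leq p<2+\sqrt3$. Hence \eqref{eq:Hs} and \eqref{eq:holder} imply
\[
F(R)\les B\min\{R^{\frac1p},1\}.
\]
Decomposing $\{r\leq1\}$ dyadically, we conclude that
\[
\mathcal{F}_\ga[\Phi](q)\les B+B\sum_{j\geq0}2^{j\ga}2^{-\frac jp}\les B.\qedhere
\]
\end{proof}

\section{The uniform pointwise bound of the solution}
Assume $2\leq p<2+\sqrt3$. The upper bound on $p$ is equivalent to $\frac{p-3}{p-1}<\frac1p$. Fix
\[
\ga=0\quad\text{if }p<3,\qquad \ga=\frac12\Big(\frac{p-3}{p-1}+\frac1p\Big)\quad\text{if }p\geq3.
\]
In both cases $0\leq\ga<\min\{\frac1p,\frac13\}$ and $p-3<\ga(p-1)$. Moreover $\ga>0$ when $p\geq3$. Define
\[
\theta_1=\frac{p-1}2-\frac\ga{1-\ga},\quad \theta_2=p-2-\ga(p-1).
\]
Both numbers are nonnegative. Each of the inequalities $\theta_1<1$, $\theta_2<1$ is equivalent to $p-3<\ga(p-1)$, so both hold.

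The next lemma bounds a function at the vertex of a cone in terms of its weighted flux.

\begin{Lem}
\label{lem:kirchhoff}
Let $U=(U^0,\ldots,U^3)\in C^2([0,t_0]\times\R^3)$ and $a=p|U^0|^{p-1}$. Suppose that $M>0$ and $|U^0|\leq M$ on $\N(q)$. Then, with $\mathcal{F}=\mathcal{F}_\ga[U](q)$,
\begin{equation}
\label{eq:point}
\begin{split}
|U(q)|\les{}&\int_{\mathbb{S}^2}|L(rU)|(0,x_0+t_0\om)\,d\om+\int_{\N(q)}r\,|\Box U-a\,\pa_tU|\,drd\om\\
&+M^{\theta_1}\mathcal{F}^{\frac1{2(1-\ga)}}+M^{\theta_2}\mathcal{F}.
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
All functions below are restricted to $\N(q)$ and regarded as functions of $(r,\om)$. Put $S=\Box U-a\,\pa_tU$. The identities
\[
r\Box U=-\Lb L(rU)+r^{-1}\Delta_\om U,\quad 2r\pa_tU=L(rU)+\Lb(rU)
\]
give a transport equation for the transversal derivative:
\[
\frac{d}{dr}L(rU)-\frac a2L(rU)=\frac a2\Lb(rU)-r^{-1}\Delta_\om U+rS.
\]
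Its integrating factor is
\[
A(r,\om)=\exp\Big(-\frac12\int_0^ra(\rho,\om)d\rho\Big).
\]
We have $0<A\leq1$, and $A$ is Lipschitz since $p\geq2$. At $r=0$ we have $L(rU)=U(q)$. The term $r^{-1}\Delta_\om U$ is bounded because $U$ is $C^2$. Multiply the transport equation by $A$, integrate in $r$ and $\om$, and integrate by parts on the sphere. This gives the representation formula
\begin{equation}
\label{eq:rep}
\begin{split}
4\pi U(q)={}&\int_{\mathbb{S}^2}A\,L(rU)\big|_{r=t_0}d\om-\int_{\N(q)}rAS\,drd\om\\
&-\int_{\N(q)}\Big(\frac12aA\,\Lb(rU)+r^{-1}\nabla_\om A\cdot\nabla_\om U\Big)drd\om.
\end{split}
\end{equation}
The first line on the right is bounded by the first line of \eqref{eq:point}. We estimate the second line one generator at a time. Let
\[
Q(\om)=\int_0^{t_0}r^{-\ga}\big(|\Lb(rU)|^2+|\nabla_\om U|^2\big)dr,\quad\text{so that}\quad\int_{\mathbb{S}^2}Q\,d\om=\mathcal{F}.
\]

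We begin with the term containing $\Lb(rU)$. Since $rU$ vanishes at the vertex, the Cauchy-Schwarz inequality gives $r|U|\leq r^{\frac{1+\ga}2}Q^{\frac12}$, that is, $r^{1-\ga}|U|^2\leq Q$. As $\frac{2\ga}{1-\ga}<1\leq p-1$, it follows that
\[
r^\ga a\leq pM^{p-1-\frac{2\ga}{1-\ga}}\big(r^{1-\ga}|U|^2\big)^{\frac\ga{1-\ga}}\les M^{2\theta_1}Q^{\frac\ga{1-\ga}}.
\]
Moreover $\int_0^{t_0}aA^2dr=1-A^2(t_0,\om)\leq1$. Therefore
\begin{equation}
\label{eq:I}
\int_0^{t_0}aA|\Lb(rU)|dr\leq Q^{\frac12}\Big(\int_0^{t_0}r^\ga a^2A^2dr\Big)^{\frac12}\les M^{\theta_1}Q^{\frac1{2(1-\ga)}}.
\end{equation}

For the angular term we claim that, for almost every $\om$,
\begin{equation}
\label{eq:II}
\int_0^{t_0}r^{-1}|\nabla_\om A||\nabla_\om U|dr\les M^{\theta_2}Q.
\end{equation}
The definition of $A$ gives, almost everywhere,
\begin{equation}
\label{eq:dA}
|\nabla_\om A|\les A\int_0^r|U^0|^{p-2}|\nabla_\om U|d\rho.
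\end{equation}
If $2\leq p<3$, then $\ga=0$ and $\theta_2=p-2$. By Hardy's inequality, the left hand side of \eqref{eq:II} is at most a constant times
\[
M^{p-2}\int_0^{t_0}\Big(\frac1r\int_0^r|\nabla_\om U|d\rho\Big)|\nabla_\om U|dr\leq2M^{p-2}Q.
\]
If $p\geq3$ we use the decay of $A$. Put $y=\int_0^ra\,d\rho\leq pM^{p-1}r$, so that $A^2=e^{-y}$. Since $|U^0|^{2p-4}\leq M^{p-3}a$, applying the Cauchy-Schwarz inequality in \eqref{eq:dA} gives
\[
|\nabla_\om A|^2\les M^{p-3}\,ye^{-y}\,r^\ga Q\les M^{p-3}\min\{1,M^{p-1}r\}\,r^\ga Q.
\]
Hence, as $0<\ga<\frac12$,
\begin{align*}
\int_0^{t_0}r^{-1}|\nabla_\om A||\nabla_\om U|dr
&\leq Q^{\frac12}\Big(\int_0^{t_0}r^{\ga-2}|\nabla_\om A|^2dr\Big)^{\frac12}\\
&\les M^{\frac{p-3}2}Q\Big(\int_0^\infty r^{2\ga-2}\min\{1,M^{p-1}r\}dr\Big)^{\frac12}\\
&\les M^{\frac{p-3}2+\frac{(p-1)(1-2\ga)}2}Q=M^{\theta_2}Q.
\end{align*}
This proves \eqref{eq:II}.

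Now integrate \eqref{eq:I} and \eqref{eq:II} over the sphere. For \eqref{eq:I} use H\"older's inequality, which applies because $\frac1{2(1-\ga)}<1$. Inserting the results in \eqref{eq:rep} gives \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<T<T_*$ and let
\[
M=1+\sup_{[0,T]\times\R^3}|\Phi|<\infty,\quad B=(1+\E_2[\phi])^p.
\]
Take $q=(t_0,x_0)$ with $0<t_0\leq T$. We apply Lemma \ref{lem:kirchhoff} to $U=\Phi_\ep$, which satisfies $|\Phi_\ep|\leq M$, and let $\ep\to0$.

We first check that the error term disappears. Write $a_\ep=g'(\Phi_\ep^0)$ and $a_0=g'(\pa_t\phi)$. By \eqref{eq:Phi},
\[
\Box\Phi_\ep-a_\ep\pa_t\Phi_\ep=\big((a_0\pa_t\Phi)_\ep-a_0\pa_t\Phi\big)+(a_0-a_\ep)\pa_t\Phi+a_\ep\pa_t(\Phi-\Phi_\ep).
\]
By \eqref{eq:tr1}, the second integral in \eqref{eq:point} is at most a constant times
\[
\int_0^{t_0}\Big(\|(a_0\pa_t\Phi)_\ep-a_0\pa_t\Phi\|_{H^1}+\|a_0-a_\ep\|_{L^\infty}\|\pa_t\Phi\|_{H^1}+M^{p-1}\|\pa_t(\Phi-\Phi_\ep)\|_{H^1}\Big)dt.
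\]
This tends to zero by dominated convergence and the facts collected in Section \ref{sec:notation}.

For the data term, note that $L(r\Phi_\ep)=rL\Phi_\ep+\Phi_\ep$ and $\pa_t^2\phi(0)=\Delta\phi_0-g(\phi_1)$. Thus \eqref{eq:tr1} and \eqref{eq:moser} give, uniformly in $\ep$ and $q$,
\[
\int_{\mathbb{S}^2}|L(r\Phi_\ep)|(0,x_0+t_0\om)\,d\om\les\|\pa\Phi(0)\|_{H^1}+\|\Phi(0)\|_{L^\infty}\les B.
\]
By \eqref{eq:fluxconv} and Proposition \ref{prop:flux}, the limit of the weighted flux is also $\les B$. Since $B\geq1$, we arrive at
\[
|\Phi(q)|\les B\big(1+M^{\theta_1}+M^{\theta_2}\big).
\]
Taking the supremum over $q$ gives $M\les BM^\theta$ with $\theta=\max\{\theta_1,\theta_2\}<1$. Hence
\[
M\les B^{\frac1{1-\theta}},
\]
with a constant independent of $T$. By \eqref{eq:cont} we have $T_*=\infty$, and the bound for $\pa\phi$ in \eqref{eq:bound} holds with $N=\frac p{1-\theta}$. The bound for $\phi$ follows from $\|\phi\|_{L^\infty}\les\|\nabla\phi\|_{H^1}$ and \eqref{eq:Hs}.

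Finally let $p=3$. For every integer $k\geq3$,
\[
\|(\pa_t\phi)^3\|_{H^{k-1}}\leq C_k\|\pa_t\phi\|_{L^\infty}^2\|\pa_t\phi\|_{H^{k-1}}.
\]
So \eqref{eq:bound} and Gronwall's inequality propagate $H^k\times H^{k-1}$ regularity for all time. For data in $C_c^\infty$ the solution is then smooth in $x$, and the equation shows that it is smooth in $(t,x)$. For general smooth data, multiply the data by a cutoff equal to $1$ on $\{|x|\leq R\}$. By finite speed of propagation, the solution on $\{|x|+t<R\}$ does not depend on the cutoff. Letting $R\to\infty$ gives a smooth solution on $[0,\infty)\times\R^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN}
J.~Bourgain and H.-M.~Nguyen.
A new characterization of Sobolev spaces.
\emph{C. R. Math. Acad. Sci. Paris}, 343:75--80, 2006.

\bibitem{DR}
M.~Dafermos and I.~Rodnianski.
A new physical-space approach to decay for the wave equation with applications to black hole spacetimes.
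In \emph{XVIth International Congress on Mathematical Physics}, pages 421--432. World Scientific, 2010.

\bibitem{Haraux}
A.~Haraux.
$L^p$ estimates of solutions to some non-linear wave equations in one space dimension.
\emph{Int. J. Math. Model. Numer. Optim.}, 1:146--152, 2009.

\bibitem{JMR}
J.-L.~Joly, G.~M\'etivier and J.~Rauch.
Nonlinear hyperbolic smoothing at a focal point.
\emph{Michigan Math. J.}, 47:295--312, 2000.

\bibitem{Jorgens}
K.~J\"orgens.
Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen.
\emph{Math. Z.}, 77:295--308, 1961.

\bibitem{KM}
S.~Klainerman and M.~Machedon.
Space-time estimates for null forms and the local existence theorem.
\emph{Comm. Pure Appl. Math.}, 46:1221--1268, 1993.

\bibitem{KR}
S.~Klainerman and I.~Rodnianski.
A Kirchoff-Sobolev parametrix for the wave equation and applications.
\emph{J. Hyperbolic Differ. Equ.}, 4:401--433, 2007.

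\bibitem{LM}
M.~Langer and V.~Maz'ya.
On $L^p$-contractivity of semigroups generated by linear partial differential operators.
\emph{J. Funct. Anal.}, 164:73--109, 1999.

\bibitem{LS}
J.-L.~Lions and W.~A.~Strauss.
Some non-linear evolution equations.
\emph{Bull. Soc. Math. France}, 93:43--96, 1965.

\bibitem{PS}
G.~Ponce and T.~C.~Sideris.
Local regularity of nonlinear wave equations in three space dimensions.
\emph{Comm. Partial Differential Equations}, 18:169--177, 1993.

\bibitem{TUY}
G.~Todorova, D.~U\u{g}urlu and B.~Yordanov.
Regularity and scattering for the wave equation with a critical nonlinear damping.
\emph{J. Math. Soc. Japan}, 61:625--649, 2009.

\bibitem{Var}
N.~Th.~Varopoulos.
Hardy-Littlewood theory for semigroups.
\emph{J. Funct. Anal.}, 63:240--260, 1985.

\bibitem{WY}
K.~Wakasa and B.~Yordanov.
Global regularity for supercritical nonlinear dissipative wave equations in 3D.
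\emph{Nonlinear Anal.}, 152:183--195, 2017.

\bibitem{WeiYang}
D.~Wei and S.~Yang.
On the defocusing semilinear wave equations in three space dimension with small power.
arXiv:2104.11419.

\bibitem{Yang2}
S.~Yang.
Pointwise decay for semilinear wave equations in $\mathbb{R}^{1+3}$.
arXiv:1908.00607.

\bibitem{Yang}
S.~Yang.
Uniform bound for solutions of semilinear wave equations in $\mathbb{R}^{1+3}$.
arXiv:1910.02230.

\end{thebibliography}

\end{document}
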